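\documentclass[reqno]{amsart}
\usepackage[textwidth=16.1cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hu}{\mathcal{H}^1}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\mres}{\mathbin{\llcorner}}

\title[Adaptive finite elements and crack growth]{A short convergence proof for adaptive finite elements\\ in quasi-static crack growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
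We give a short proof of the convergence theorem of Crismale, Friedrich, and Seutter for an adaptive finite element model of quasi-static fracture in planar linearized elasticity. We show that a discrete crack which carries a jump at the least possible cost is a strip of flat triangles, and that the scheme produces only such cracks. No modification of voids is needed. Like the original argument, ours requires the meshes to stay close to a background mesh. We make this an explicit hypothesis, and show that no hypothesis is needed if the meshes keep a sparse frame of background triangles.
\end{abstract}
\maketitle

\section{Introduction}

In Griffith's theory, a brittle crack advances when the elastic energy it releases pays for the new surface. {\sc Francfort and Marigo} \cite{FM} turned this principle into an evolution problem, defined by irreversibility, global stability, and an energy balance. This paper concerns its approximation by finite elements on meshes that are themselves optimized.

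\textbf{Existence of crack evolutions:} {\sc Francfort and Larsen} \cite{FL} solved the scalar problem by means of their jump transfer lemma; see \cite{DFT} for finite elasticity. In linearized elasticity the natural space is $GSBD^2$ \cite{DM}. There, {\sc Friedrich and Solombrino} \cite{FS} obtained existence in the plane from a piecewise Korn inequality.

\textbf{Approximation results:} The finite element functional goes back to {\sc Chambolle and Dal Maso} \cite{CDM}, see also \cite{BC}. Its $\Gamma$-convergence to the Griffith energy is due to {\sc Babadjian and Bonhomme} \cite{BB}. The convergence of the evolutions is the main theorem of {\sc Crismale, Friedrich, and Seutter} \cite[Theorem 4.2]{CFS}. Their proof, the only one we know, combines a void modification theorem based on planar graph theory, a theory of $\sigma$-convergence in $GSBD$, and a jump transfer along the modified voids. For other schemes, in the antiplane case, see \cite{Gia,DF}.

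\textbf{The present paper:} We derive all conclusions of that theorem without using any lemma of \cite{CFS}. We also show that the unmodified crack sets converge.

There is one limitation. In \cite[Section 7.2]{CFS} it is inferred from the definition of the scheme that, away from the cracked triangles, the optimal mesh equals a fixed background mesh. The definition only gives that each uncracked triangle is near \emph{some} background triangle, which is much weaker (Remark \ref{rem}). We have not closed this gap. We prove the theorem for the unrestricted scheme under an explicit hypothesis on the optimal meshes, and unconditionally for a restricted class of meshes. These are cases (A) and (B) below. The unrestricted scheme without any hypothesis is not covered.

\textbf{Proof strategy:} A cracked layer may be bridged by uncracked triangles attached to its two sides at single nodes. Such bars rotate without strain, so the layer can slide but cannot open. Hence a jump in the limit does not by itself make a crack available to every competitor. We proceed in three steps.

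(1) Near a jump, the material on the two sides forms two nearly rigid bodies without a common node. No triangle has an edge on both, and this gives the sharp lower bound at once. In the case of equality the crack is a strip of flat triangles, without bars. Counting two families of triangles by their projections is an idea of \cite{BB}. Discarding triangles whose strain is controlled by their neighbors comes from \cite{BC,CFS}.

(2) Equality holds at the time a crack appears. Otherwise a local replacement would save energy, contradicting the discrete energy estimate.

(3) Across a strip, the jump transfer of \cite{FL} amounts to splitting the nodes into two classes. The crack $K(t)$ is then read off from the limit of the dissipated energy.

\textbf{Organization of the paper:} Section \ref{s:model} states the result and Section \ref{s:prep} collects preparations. Step (1) is carried out in Section \ref{s:strip}. Section \ref{s:main} proves the theorem from two comparison results, whose proofs are deferred to Section \ref{s:comp}.

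\textbf{Notation:} We write $|A|$ for area, $|\mu|$ for total mass, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the product and norm of $L^2(\Omega)$. Rigid motions are infinitesimal, and piecewise affine functions are continuous. Inclusions between rectifiable sets hold up to $\hu$-null sets. On meshes of size $\eps$, \emph{almost all} means all but $o(1/\eps)$.

\section{Approximation of quasi-static crack growth}\label{s:model}

\subsection{The discrete model}
Let $\Omega\subset\Omega'\subset\R^2$ be bounded Lipschitz domains with $\Omega'\sm\ol\Omega$ Lipschitz, and let $g\in W^{1,1}(0,T_*;W^{2,\infty}(\R^2;\R^2))$. Fix $\kappa>0$ and $0<\theta_0\le\arcsin\frac13$, and put $\beta=\kappa\sin\theta_0$. This includes the range $\theta_0\le\frac\pi4-\arctan\frac12$ of the construction in \cite{CDM} on which \cite{CFS} relies. Let $\eps=\eps_n\to0$ and $\delta_n\to0$.

A \emph{mesh} is a conforming triangulation covering $\Omega'$ by closed triangles with angles at least $\theta_0$ and edge lengths in $[\eps,10^6\eps]$. We disregard triangles that miss $\Omega'$. The height over the longest edge is at least $\eps\sin\theta_0$, so
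\begin{equation}\label{diam}
\operatorname{diam}T\le\frac{2|T|}{\eps\sin\theta_0}.
\end{equation}
Equality holds only for the \emph{flat} triangle, with two short edges $\eps$ and two angles $\theta_0$. The \emph{background mesh} $\bZ_n$ consists of squares of side $2\eps\cos\theta_0$, halved along a fixed diagonal. A triangle of a mesh $\bT$ is \emph{far} if its distance from every triangle of $\bT\cap\bZ_n$ is at least $10^6\eps$. It is \emph{exterior} if it misses $\ol\Omega$.

Start with $\bC^{-1}=\emptyset$. A competitor at time $t^k=k\delta_n$ is a mesh $\bT\supset\bC^{k-1}$ with a piecewise affine $u$ that equals the interpolant $g_{\bT}(t^k)$ on exterior triangles. Its \emph{cracked} triangles are those of $\bC^{k-1}$, the far ones, and those with $\eps|e(u)|^2\ge\kappa$. If $A$ is the interior of their union within $\Omega'$, its energy is
\[
\int_{\Omega\sm A}|e(u)|^2\,dx+\frac\kappa\eps|A|.
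\]
Let $(\bT^k,u^k)$ be a minimizer, up to an error $o(\delta_n)$ uniform in $k$, with cracked triangles $\bC^k$ and crack set $A^k$. For $t\in[t^k,t^{k+1})$ we denote these by $\bT_n(t)$, $\bC_n(t)$, $A_n(t)$, and the energy by $\E_n(t)$. We set
\[
u_n(t)=u^k\chi_{\Omega'\sm A^k},\qquad v_n(t)=u^k-g_{\bT^k}(t^k),\qquad \mu_n(t)=\frac{\mathcal L^2\mres A^k}{\eps\sin\theta_0}.
\]
We treat two cases.
\begin{itemize}
\item[(A)] All meshes compete. For each $t$, the non-background triangles of $\bT_n(t)$ are assumed to cover an area $o(1)$ of $\Omega'$, and the far ones an area $o(\eps)$.
\item[(B)] The plane is tiled by \emph{blocks} of $L_n\times L_n$ background squares, where $L_n\to\infty$ and $L_n^2\eps_n\to0$. A mesh competes if it contains the background triangles that touch the boundary of a block. Nothing is assumed about the evolution.
\end{itemize}

\begin{remark}\label{rem}
(i) The first assumption in (A) is weaker than the property used in \cite[Section 7.2]{CFS}. That property does not follow from the absence of far triangles: move all nodes of $\bZ_n$ slightly, except the corners of one square in every hundredth row and column. The second assumption is an asymptotic form of the expectation, stated in \cite[Section 4.1]{CFS}, that the rule on far triangles is inactive. We use it only in Proposition \ref{replace}.

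(ii) In \cite{CFS}, $u^0$ minimizes an energy that ignores far triangles, although these count as cracked afterwards. All of $\Omega'$ could then be cracked at time $0$. We therefore use the same energy at every step.
\end{remark}

\subsection{The limit evolution}
Let $\E(u,K)=\|e(u)\|^2+\beta\hu(K)$. Let $AD(t,K)$ be the set of $u\in GSBD^2(\Omega')$ with $u=g(t)$ on $\Omega'\sm\ol\Omega$ and $J_u\subset K$.

\begin{definition}
A \emph{quasi-static crack evolution} consists of rectifiable sets $K(t)\subset\ol\Omega\cap\Omega'$ and functions $u(t)\in AD(t,K(t))$ such that:
\begin{itemize}
\item[(a)] $u(0)$ minimizes $\E(z,J_z)$ among all $z$ with boundary datum $g(0)$;
\item[(b)] $K(t)$ increases with $t$;
\item[(c)] $\E(u(t),K(t))\le\E(z,H)$ whenever $H\supset K(t)$ and $z\in AD(t,H)$;
\item[(d)] $\E(u(t),K(t))=\E(u(0),K(0))+2\int_0^t\langle e(u),e(\dot g)\rangle\,d\tau$.
\end{itemize}
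We write $G(t)$ for the complement in $\Omega'$ of the largest set of finite perimeter $F\subset\Omega$ with $\partial^*F\cap\Omega'\subset K(t)$.
\end{definition}

We recall $\sigma$-convergence from \cite[Proposition 3.3, Definition 5.1]{GP}. Let $K_n\subset\Omega'$ be rectifiable with bounded length. Along a subsequence, for every open $U$, the functionals $F\mapsto\hu(\partial^*F\cap U\sm K_n)$ $\Gamma$-converge in $L^1$ to a functional $\int_{\partial^*F\cap U}h^-(x,\nu_F)\,d\hu$ with $0\le h^-\le1$. If this holds for the whole sequence and $K$ is the largest rectifiable set with $h^-(x,\nu_K)=0$ a.e., then $K_n$ \emph{$\sigma$-converges} to $K$.

\subsection{Main result}
The discrete cracks of \cite{CFS} are boundaries of modified crack sets. We allow any modification with the following properties.

\begin{definition}\label{voids}
Sets $V_n(t)\subset\Omega'$, increasing in $t$, are \emph{voids} if for each $t$:
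\begin{itemize}
\item[(V1)] $|V_n(t)|\to0$, the set $K_n(t)=\partial V_n(t)\cap\Omega'$ is made of edges of cracked triangles, and $\hu(K_n(t))\le2|\mu_n(t)|+o(1)$;
\item[(V2)] on each $U\Subset\Omega'$ there are $\tilde u_n\in H^1(U;\R^2)$ and sets $D_n\supset A_n(t)\cap U$ with $|D_n|\to0$, $\tilde u_n=u_n(t)$ off $D_n$, and $\int_{D_n\sm V_n(t)}|e(\tilde u_n)|\to0$.
\end{itemize}
\end{definition}

The sets $\Omega^{\rm mod}_{n,k}$ of \cite{CFS} are chosen with these properties; see (4.16), (4.17), Corollary 3.1, and Remark 3.5 there.

\begin{theorem}[Convergence of the scheme]\label{main}
In case {\rm(A)} or {\rm(B)} there are a subsequence and a quasi-static crack evolution $(u,K)$ with $K(0)=J_{u(0)}$ such that, for every $t\in[0,T_*]$:
\begin{itemize}
\item[(i)] $u_n(t)\to u(t)$ in measure on $G(t)$, and $e(u_n(t))\to e(u(t))$ in $L^2(\Omega)$;
\item[(ii)] $\E_n(t)\to\E(u(t),K(t))$ and $\mu_n(t)\overset*\rightharpoonup\hu\mres K(t)$;
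\item[(iii)] for any voids, $K_n(t)$ $\sigma$-converges to $K(t)$ and $\hu(K_n(t))\to2\hu(K(t))$.
\end{itemize}
Moreover, the unions of the cracked triangles contained in $\Omega'$ are voids.
\end{theorem}

\section{Preparations}\label{s:prep}

\subsection{Tools in $GSBD^2$}
We use three known results, none of which involves meshes. Let $U\subset\R^2$ be a bounded Lipschitz domain.

\smallskip\noindent
\textbf{(T1) Compactness} \cite[Theorem 1.1]{CC}. Let $\|e(f_n)\|_{L^2(U)}+\hu(J_{f_n})\le C$. Along a subsequence there are a Caccioppoli partition $(P_i)$, rigid motions $a_n^i$ with $|a_n^i-a_n^j|\to\infty$ a.e.\ for $i\ne j$, and $f\in GSBD^2(U)$ such that $f_n-a_n^i\to f$ a.e.\ on $P_i$ and $e(f_n)\rightharpoonup e(f)$ in $L^2$. The set $J=J_f\cup\bigcup_i(\partial^*P_i\cap U)$ satisfies $\hu(J)\le\liminf\hu(J_{f_n})$.

In particular, if strain and jump length tend to $0$, then $f_n-a_n\to0$ in measure for suitable rigid motions $a_n$.

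\smallskip\noindent
\textbf{(T2) Piecewise Korn--Poincar\'e inequality} \cite{FS}, as in \cite[Proposition 3.4]{FPS}. Let $\theta>0$ be small, $f\in GSBD^2(U)$, and $L=\hu(J_f)+\hu(\partial U)$. There are a finite Caccioppoli partition $P_0,\dots,P_I$ and rigid motions $a_i$ with
\[
\sum_{i\ge0}\hu(\partial^*P_i\cap U\sm J_f)\le C\theta L,\qquad |P_0|\le C\theta L^2,
\]
and with $|P_i|\ge c_\theta>0$ and $\|f-a_i\|_{L^\infty(P_i)}\le C_\theta\|e(f)\|_{L^2(U)}$ for $i\ge1$.

\smallskip\noindent
\textbf{(T3) Density} \cite[Theorem 3.2]{FSS}. Let $\psi\in GSBD^2(\Omega')$ vanish on $\Omega'\sm\ol\Omega$. There are $\psi_k$ vanishing there with $e(\psi_k)\to e(\psi)$ in $L^2$ and $\hu(J_{\psi_k}\triangle J_\psi)\to0$, such that $J_{\psi_k}$ is relatively closed and contained in finitely many compact $C^1$ arcs, and $\psi_k\in W^{2,\infty}(\Omega'\sm J_{\psi_k})$.

\begin{lemma}[Rigid bodies]\label{bodies}
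Let $R$ be an open rectangle. Consider meshes of size $\eps\to0$, families $\bC$ of $O(1/\eps)$ triangles with union $A$, and piecewise affine $v$ with $\|e(v)\|_{L^2(R\sm A)}\to0$. Suppose that $v$ converges in measure to a function $f$ with finitely many values, and let $b$ be one of them. Then there are unions $B$ of triangles not in $\bC$ such that $\sup_B|v-b|\to0$ and $|B\triangle\{f=b\}|\to0$. In compact subsets of $R$, almost all edges of $\partial B$ belong to triangles of $\bC$.
\end{lemma}

\begin{proof}
Apply (T2) to $v\chi_{R\sm A}$ with $\theta$ fixed. For $i\ge1$, $f$ takes some value $b_i$ on a fixed fraction of $P_i$. As $|P_i|\ge c_\theta$, this forces $a_i-b_i\to0$ uniformly on $R$. Let $P$ be the union of the pieces with $b_i=b$, and let $\theta\to0$ slowly. Then $P$ has bounded perimeter, and
\[
\|v-b\|_{L^\infty(P\sm A)}+|P\triangle\{f=b\}|+\hu(\partial^*P\cap R\sm\partial A)\to0.
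\]
Let $B$ consist of the triangles $T\subset R$, $T\notin\bC$, with $|T\cap P|>|T|/2$. Since $v$ is affine on each, $\sup_B|v-b|\to0$. The relative isoperimetric inequality in each triangle gives $|B\triangle P|\le C\eps$. If two adjacent triangles in $R$ are not in $\bC$ and exactly one lies in $B$, the same inequality gives length at least $c\eps$ of $\partial^*P\sm\partial A$ inside their union. So there are only $o(1/\eps)$ such pairs.
\end{proof}

\subsection{Energy estimates}
To treat the first step like the others, we add a time $0^-<0$ with $g(0^-)=g(0)$, $\E_n(0^-)=\E_n(0)$, $\bT_n(0^-)=\bZ_n$, and no cracked triangles.

\begin{lemma}[Energy estimate]\label{energy}
The energies $\E_n(t)$ are uniformly bounded, and
\begin{equation}\label{upper}
\E_n(t)\le\E_n(0)+2\int_0^t\langle e(u_n),e(\dot g)\rangle\,d\tau+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Testing with the interpolant of $g(t^k)$ on the previous mesh gives $\|e(u_n)\|\le C$ and $\E_n(0)\le C$. Let $\alpha_k=\int_{t^{k-1}}^{t^k}\|\dot g\|_{W^{2,\infty}}$, and test at step $k$ with
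\[
g_{\bT^{k-1}}(t^k)+(1-M\sqrt\eps\,\alpha_k)\,v_n(t^{k-1}).
\]
For a large constant $M$, the strain stays below $\sqrt{\kappa/\eps}$ on uncracked triangles, so no new triangle cracks. The energy therefore grows by at most
\[
2\langle e(u_n(t^{k-1})),e(g(t^k)-g(t^{k-1}))\rangle+C\alpha_k(\sqrt\eps+\alpha_k)+o(\delta_n).
\]
Summation gives \eqref{upper}, and hence the bound.
\end{proof}

Since only $O(1/\eps)$ triangles meet $\partial\Omega\cup\partial\Omega'$, it follows that $\#\bC_n(t)\le C/\eps$, and that $e(v_n(t))$ is bounded in $L^2(\Omega'\sm A_n(t))$.

\begin{lemma}[Comparison]\label{compare}
Let $\bT$ be a competing mesh, and let $\bC\subset\bT$ contain $\bC_n(s)$ and all far triangles, with union $A$ within $\Omega'$. Let $w$ be piecewise affine, zero on exterior triangles, with $|e(w)|\le\sqrt{\kappa/\eps}+C$ off $A$. If the right-hand side stays bounded, then
\[
\E_n(s)\le\int_{\Omega\sm A}|e(w)+e(g(s))|^2\,dx+\frac\kappa\eps|A|+o(1).
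\]
\end{lemma}

\begin{proof}
Test the step $k$ of time $s$ with $g_{\bT}(t^k)+(1-M\sqrt\eps)w$. For large $M$, all its cracked triangles lie in $\bC$. On the other triangles of $\bC$ its energy density is below $\kappa/\eps$.
\end{proof}

For $s\le t$ we define the \emph{deficit} of the state at time $t$, used as a competitor at time $s$:
\[
\Delta_n(s,t)=\int_{\Omega\sm A_n(t)}|e(v_n(t))+e(g(s))|^2\,dx+\beta|\mu_n(t)|-\E_n(s).
\]
By Lemma \ref{compare}, $\Delta_n(s,t)\ge-o(1)$. Expanding the square gives
\begin{equation}\label{deficit}
\Delta_n(s,t)=\E_n(t)-\E_n(s)-2\langle e(u_n(t)),e(g(t)-g(s))\rangle+\|e(g(t)-g(s))\|^2+o(1).
\end{equation}

\begin{lemma}[Small total deficit]\label{partition}
Given $t$, $\eta>0$, and a subsequence, there are times $t_{-1}=0^-$, $0=t_0<\dots<t_N=t$ and a further subsequence with $\limsup_n\sum_{j=0}^N\Delta_n(t_{j-1},t_j)\le\eta$.
\end{lemma}

\begin{proof}
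We use the classical averaging of Riemann sums, cf.\ \cite{DFT}. Take as inner points those of $(\rho+h\mathbb Z)\cap(0,t)$. For bounded measurable $\sigma\colon[0,t]\to L^2$,
\begin{equation}\label{average}
\frac1h\int_0^h\sum_j\langle\sigma(t_j),e(g(t_j)-g(t_{j-1}))\rangle\,d\rho-\int_0^t\langle\sigma,e(\dot g)\rangle\,d\tau\to0\quad\text{as }h\to0,
\end{equation}
uniformly for $\sup\|\sigma\|\le C$. Indeed, up to the term $j=N$, the first expression is the integral of $\sigma$ against a difference quotient of $e(g)$, which converges in $L^1(0,t;L^2)$. Also $\sum_j\|e(g(t_j)-g(t_{j-1}))\|^2\to0$. By \eqref{upper} and \eqref{deficit}, the $\rho$-average of the total deficit is below $\eta$ for small $h$ and large $n$. Fatou's lemma provides $\rho$ and the subsequence.
\end{proof}

\subsection{Limits and jump points}\label{s:limits}
The measures $\mu_n(t)$ increase with $t$. By Helly's theorem we fix once and for all a subsequence with $\mu_n(t)\overset*\rightharpoonup\mu(t)$ on $\ol{\Omega'}$ for every $t$.

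For a given $t$, (T1) applies to $v_n(t)\chi_{\Omega'\sm A_n(t)}$. We call the resulting $(v,J)$ a \emph{limit at time $t$}; it depends on a further subsequence. The set $\Omega'\sm\ol\Omega$ lies in one piece $P_0$, and we take $a_n^0=0$. Thus $v=0$ on $\Omega'\sm\ol\Omega$ and $J\subset\ol\Omega$. We may assume that $|e(v_n(t))|^2\chi_{\Omega'\sm A_n(t)}$ converges weakly* to a measure $\lambda$.

At a.e.\ point $x$ of a rectifiable set we use coordinates $y$ centered at $x$, with the $y_2$-axis normal to the set. If $x\in\partial\Omega$, this axis is the outer normal, and we assume that $x$ is a Lebesgue point of the normal. The words \emph{up} and \emph{down} refer to $y_2$, and $Q_r=[-r/2,r/2]^2$. For any finite measure $\nu$ and a.e.\ such $x$, the measures $r^{-1}\nu(r\,\cdot)$ converge to a multiple of $\hu\mres\{y_2=0\}$. For $\nu=\mu(t)$ we call this multiple $m_t(x)$. A \emph{blow-up} is a sequence $r\to0$, $n\to\infty$, with $n$ growing as fast as we please and space magnified by $1/r$.

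For a.e.\ $x\in J$ there are rigid motions $\rho_n$, numbers $M_n\ge c>0$, and a unit vector $b$ such that, in the blow-up,
\begin{equation}\label{jump}
(v_n(t)-\rho_n)/M_n\to b\chi_{\{y_2<0\}}\quad\text{locally in measure,}
\end{equation}
with $\rho_n=0$ if $x\in\partial\Omega$. Indeed, if $x\in J_v$ is a density point of $P_i$, take $\rho_n=a_n^i+v^+(x)$ and $M_n=|[v](x)|$. If $x$ separates $P_i$, above, from $P_j$, take $\rho_n=a_n^i$ and $M_n$ proportional to $\|a_n^j-a_n^i\|$. Along a diagonal subsequence, the normalized differences converge to a nonzero rigid motion, which vanishes at one point at most.

We may also assume $\lambda(\{x\})=0$. By scale invariance, the strain of the functions in \eqref{jump} then tends to $0$ in $L^2_{\rm loc}$ off the crack. We call such $x$ a \emph{jump point at time $t$}.

\subsection{Remeshing}
The next lemma replaces the construction of \cite{CDM}. It uses {\sc Chew}'s idea \cite{Chew} of triangulating a maximal separated set.

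\begin{lemma}[One strip]\label{onestrip}
Given a segment $\ell$, one can change $\bZ_n$ within distance $10\eps$ of $\ell$ into a mesh in which the triangles meeting $\ell$ have area at most $\eps\sin\theta_0\,\hu(\ell)+C\eps^2$.
\end{lemma}

\begin{proof}
Let $\eps=1$. Cover $\ell$, except near its ends, by a row of flat triangles centered on $\ell$ and pointing alternately up and down. Its height is $\sin\theta_0$. Put a halved square on each long edge, and call the resulting polygon $\Pi$. To its vertices add the background nodes at distance at least $3/2$ from $\Pi$. Then add a maximal set of further points at distance at least $3/2$ from each other and from all previous points. None of these falls in $\Pi$.

Any two points are at distance at least $1$, and every empty disc has radius at most $3/2$. So the Delaunay triangles have edges in $[1,3]$, and the sines of their angles are at least $1/3$. The closed disc having an edge of $\partial\Pi$ as diameter lies within $\sqrt2$ of its endpoints and contains no other vertex of $\Pi$. Hence it contains no further point at all, and $\Pi$ is a union of Delaunay cells. Likewise, each background square whose four corners were kept is a cell. In $\Pi$ and in these squares, restore the original triangles.
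\end{proof}

\begin{lemma}[Remeshing]\label{remesh}
Let $s\le t$, and let $S=\{|y_1|<r/2,\ |y_2|<2\eta r\}\Subset\Omega'$ be fixed. There are sets $S_n\subset S$, eventually containing each compact subset of $S$, and competing meshes $\bT\supset\bC_n(s)$ obtained by changing $\bT_n(t)$ inside $S_n$, such that:
\begin{itemize}
\item[(i)] up to total area $o(\eps)$, every far triangle lies in $\bC_n(s)$ or is a triangle of $\bC_n(t)$ not contained in $S_n$;
\item[(ii)] for some $l_n\in(-2\eta r,-\eta r)$, the triangles meeting $S\cap\{y_2=l_n\}$ have area at most $(r\sin\theta_0+o(1))\eps$.
\end{itemize}
This can be done in finitely many disjoint rectangles at once.
\end{lemma}

\begin{proof}
In case (A), form blocks as in (B), with $L_n\to\infty$ so slowly that $L_n^2\eps$ and $L_n^2$ times the non-background area of $\bT_n(t)$ tend to $0$. Let $S_n$ be the union of the blocks inside $S$. In case (B), blocks are meshed independently, and being far depends only on the mesh in the block. So in each block of $S_n$ we use $\bT_n(s)$ if the block contains a triangle of $\bC_n(s)$, and $\bZ_n$ otherwise. In both cases (i) holds.

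Since $\#\bC_n(s)\le C/\eps$, all of $S$ but an area $o(1)$ is now covered by blocks of $S_n$ that carry $\bZ_n$ and contain no triangle of $\bC_n(s)$. Let $X$ be the set of points in these blocks at distance at least $20\eps$ from the block boundaries. Then $|S\sm X|\to0$. Choose $l_n$ so that the line meets $S\sm X$ in length $o(1)$. It meets $X$ in $O(1/(L_n\eps))$ segments, and we apply Lemma \ref{onestrip} to each. This creates no far triangles, because the triangles along block boundaries are kept. The rest of the line meets $o(1/\eps)$ triangles.
\end{proof}

\section{Cracks of least cost are strips}\label{s:strip}

\begin{proposition}\label{strips}
Every jump point $x$ at time $\tau$ satisfies $m_\tau(x)\ge1$. For each $\eta\in(0,\frac1{10})$ there is $\gamma>0$ such that, if $m_\tau(x)\le1+\gamma$, the following holds in $Q=Q_r$ for all small $r$ and then all large $n$.
\begin{itemize}
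\item[(a)] There is a family $\mathbf S\subset\bC_n(\tau)$ of triangles in $Q$ whose diameters add up to at least $(2-\eta)r$. Their short edges are shared with cracked triangles and make an angle at least $\theta_0/2$ with the $y_1$-axis.
\item[(b)] There are closed sets $E^\pm\subset Q$ that cover $Q\sm A_n(\tau)$ and satisfy
\[
Q\cap\{\pm y_2\ge2\eta r\}\subset E^\pm\subset\{\pm y_2>-2\eta r\}.
\]
The set $E^+\cap E^-$ is covered by $\eta r/\eps$ discs of radius $\eps$. Up to length $\eta r$, $\partial E^-\cap\operatorname{int}Q$ consists of long edges of cracked triangles.
\item[(c)] If $x\in\partial\Omega$, then in any mesh containing $\bC_n(\tau)$, at most $\eta r/\eps$ exterior triangles in $Q$ meet $E^-$.
\end{itemize}
\end{proposition}

\begin{proof}
We blow up. For the second claim we argue by contradiction and take a diagonal sequence over points with $m_\tau\to1$. In either case we obtain meshes of size $\eps\to0$, cracked families $\bC$ with union $A$, and piecewise affine $v$ such that, locally in $\R^2$,
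\[
v\to b\chi_{\{y_2<0\}}\text{ in measure},\qquad e(v)\chi_{\R^2\sm A}\to0\text{ in }L^2,\qquad\frac{\mathcal L^2\mres A}{\eps\sin\theta_0}\overset*\rightharpoonup m\,\hu\mres\{y_2=0\}.
\]
Here $|b|=1$ and $Q=Q_1$. We must show that $m\ge1$, and that (a)--(c) eventually hold if $m=1$.

\emph{Step 1: Two bodies.} Let $\bC'$ consist of the cracked triangles that share an edge with another cracked triangle. On a triangle of $\bC\sm\bC'$, the strain is bounded by a constant times the strains of its three neighbors, since it is determined by the elongations of the three edges. So Lemma \ref{bodies} applies to $\bC'$ on $(-1,1)^2$. It yields bodies $B^+$ and $B^-$, approximating the upper and lower halves, on which $v$ is uniformly close to $0$ and $b$. In particular, the closed sets $B^+$ and $B^-$ are \emph{disjoint}.

\emph{Step 2: Lower bound.} For $T\in\bC'$, let $w(T)$ be the total horizontal extent of those upper edges of $T$ that lie in $B^+$ and those lower edges that lie in $B^-$. Put $w=0$ on $\bC\sm\bC'$. Any two edges of $T$ share a vertex, so only one of the two kinds occurs. By \eqref{diam},
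\begin{equation}\label{w}
w(T)\le\operatorname{diam}T\le\frac{2|T|}{\eps\sin\theta_0}.
\end{equation}
Apart from a set of measure $o(1)$, each vertical line through $Q$ leaves $B^+$ going down, and leaves $B^-$ going up, into triangles of $\bC'$. Summing over the cracked triangles that meet $Q$ gives $2-o(1)\le\sum w(T)\le2m+o(1)$. Thus $m\ge1$.

\emph{Step 3: Equality.} Let $m=1$. For almost all cracked $T$ in $Q$, \eqref{w} is an equality up to $o(\eps)$. Such a $T$ lies in $\bC'$, is nearly flat, and has a nearly horizontal long edge. Either all its upper edges lie in $B^+$ (type $+$), or all its lower edges lie in $B^-$ (type $-$). Call \emph{exceptional} the other cracked triangles, those meeting $\partial Q$, and the edges of $\partial B^\pm$ that belong to no triangle of $\bC'$. There are $o(1/\eps)$ exceptions. We argue at distance more than $C\eps$ from them, with $C$ large.

A triangle $T$ of type $+$ shares an edge with some $T'\in\bC'$. The triangles above $T$ belong to $B^+$, so this is a lower edge of $T$ and an upper edge of $T'$. Hence $T'$ has type $-$. Of the four vertices of $T\cup T'$, at least two are vertices of $T$ in $B^+$, and at least two are vertices of $T'$ in $B^-$. As the bodies are disjoint, there are exactly two of each. So $T$ has its long edge in $B^+$ and points down, with its apex in $B^-$. The symmetric statement holds for type $-$.

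It follows that every edge of $\partial B^-$ is the long edge of a triangle of type $-$, with $B^-$ below it. At a vertex $p\in\partial B^-$, the angle bound allows at most one such edge on the left and one on the right. Their number is even, so both exist.

Suppose now that $p$ is the apex of a triangle $T$ of type $+$. Then $T$ and the two triangles of type $-$ at $p$ have angles $\pi-2\theta_0$, $\theta_0$, $\theta_0$, up to $o(1)$. No other triangle fits into the sector above $B^-$. So $T$ shares both short edges with triangles of type $-$, and symmetrically. This proves (a). It also shows that every vertex $p\in\partial B^-$ is such an apex. Consequently,
\begin{equation}\label{nohinge}
\text{at almost all vertices of $\partial B^-$, every triangle is cracked or belongs to $B^-$.}
\end{equation}

\emph{Step 4: Proof of} (b). Let $B^*$ be the union of the uncracked triangles that do not belong to $B^-$. By Fubini's theorem, choose $h\in(\eta,2\eta)$ such that, within $Q$, the line $y_2=h$ meets $o(1/\eps)$ triangles of $B^-$ and the line $y_2=-h$ meets $o(1/\eps)$ triangles not in $B^-$. Within $Q$ set
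\[
E^-=(B^-\cap\{y_2\le h\})\cup\{y_2\le-h\},\qquad E^+=(B^*\cap\{y_2\ge-h\})\cup\{y_2\ge h\}.
\]
Then $E^+\cap E^-$ lies in the union of $B^-\cap B^*$, $B^-\cap\{y_2=h\}$, and $B^*\cap\{y_2=-h\}$. So (b) follows from \eqref{nohinge} and Step 3.

\emph{Step 5: Proof of} (c). Since $v=0$ on exterior triangles, none of them in the given mesh meets $B^-$. Let $T''\subset Q$ be an exterior triangle of another mesh containing $\bC$, and let $T''$ meet $E^-$. Then $T''\notin\bC$, so $T''\subset E^+\cup E^-$. Hence $T''$ meets $E^+\cap E^-$, which happens for $o(1/\eps)$ triangles, or $T''\subset B^-$.

In the latter case $T''$ lies within $C\eps$ of $\partial\Omega$. The normal of $\partial\Omega$ tends to $e_2$ in $L^1$. So for almost all such $T''$, the surrounding disc of radius $C'\eps$, with $C'$ large, contains no exception, and in it $\Omega$ is a lower half-plane up to an error $o(\eps)$. Move up from the incenter of $T''$. We leave $B^-$ at least $c\eps$ above this half-plane, through the long edge of a triangle of type $-$. That triangle points up, so it is exterior, yet it meets $B^-$. This is impossible.
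\end{proof}

\section{Proof of the main result}\label{s:main}

\subsection{Tight sets and two comparison results}

\begin{definition}
A rectifiable set $\Sigma$ is \emph{tight at time $t$} if, for every $\gamma>0$, every subsequence has a further subsequence along which the following holds. Apart from a set of length at most $\gamma$, each $x\in\Sigma$ is a jump point at some time $\tau\le t$ with $m_\tau(x)\le1+\gamma$.
\end{definition}

Finite unions of tight sets are tight, and a tight set stays tight at later times. At time $0^-$ we regard only the empty set as tight. The next two results are proved in Section \ref{s:comp}.

\begin{proposition}[Local replacement]\label{replace}
Let $s\le t$, let $(v,J)$ be a limit at time $t$, and let $\Sigma\subset\ol\Omega\cap\Omega'$ be rectifiable with finite length. Along the corresponding subsequence,
\[
\beta\int_\Sigma(m_t-m_s-\chi_J)\,d\hu\le\liminf_n\Delta_n(s,t).
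\]
\end{proposition}

\begin{theorem}[Stability]\label{stab}
Let $\Sigma$ be tight at time $s$ along some subsequence, and let $\psi\in GSBD^2(\Omega')$ vanish on $\Omega'\sm\ol\Omega$. Along that subsequence,
\[
\limsup_n\E_n(s)\le\|e(\psi)+e(g(s))\|^2+\beta|\mu(s)|+\beta\hu(J_\psi\sm\Sigma).
\]
\end{theorem}

\begin{corollary}\label{tight}
If $(v,J)$ is a limit at time $t$, then $\hu\mres J\le\mu(t)$, and $J$ is tight at time $t$ along the corresponding subsequence.
\end{corollary}

\begin{proof}
The inequality is the first claim of Proposition \ref{strips}. Apply Lemma \ref{partition} with $\eta=\beta\gamma^2$, and extract limits $(v^j,J^j)$ at the times $t_j$, with $J^N=J$. For $x\in J$, let $j(x)$ be the first index with $x\in J^{j}$. Apply Proposition \ref{replace} to the pair $t_{j-1},t_j$ and the set $\{x\in J:j(x)\ge j\}$. The sum over $j$ telescopes to
\[
\int_J\big(m_{t_{j(x)}}(x)-1\big)\,d\hu\le\gamma^2.
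\]
The integrand is nonnegative, so it exceeds $\gamma$ only on a set of length at most $\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: The crack.} Fix $t$, $\eta>0$, and any subsequence. Take the partition of Lemma \ref{partition} and limits $(v^j,J^j)$ at the times $t_j$. Put $K^j=J^0\cup\dots\cup J^j$ and $K^{-1}=\emptyset$. By Corollary \ref{tight}, $K^j$ is tight at time $t_j$ and $\hu\mres K^N\le\mu(t)$. Theorem \ref{stab} with $s=t_{j-1}$, $\Sigma=K^{j-1}$, and $\psi=v^j$, together with the weak convergence of the strains at time $t_j$, gives
\[
\liminf_n\Delta_n(t_{j-1},t_j)\ge\beta\big(|\mu(t_j)|-|\mu(t_{j-1})|-\hu(J^j\sm K^{j-1})\big).
\]
Summing yields $|\mu(t)|\le\hu(K^N)+\eta/\beta$. Let $K(t)$ be the union of the sets $K^N$ obtained along a sequence $\eta\to0$. Then
\begin{equation}\label{K}
\mu(t)=\hu\mres K(t).
\end{equation}
For every subsequence and every $\eta$, the set $K^N$ above lies in $K(t)$ and misses length at most $\eta/\beta$ of it. So $K(t)$ is tight at time $t$. It increases with $t$ because $\mu(t)$ does.

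\emph{Step 2: Stability and convergence of displacements.} Let $(v,J)$ be any limit at time $t$, and put $u(t)=v+g(t)$. By Corollary \ref{tight} and \eqref{K}, $J\subset K(t)$, so $u(t)\in AD(t,K(t))$. For every $z$ with boundary datum $g(t)$, weak convergence and Theorem \ref{stab} give
\[
\|e(u(t))\|^2\le\limsup_n\|e(u_n(t))\|^2\le\|e(z)\|^2+\beta\hu(J_z\sm K(t)).
\]
This is global stability. The choice $z=u(t)$ gives strong convergence of the strains.

By strict convexity, the difference $z$ of two such limits has $e(z)=0$. Moreover $J_z\subset K(t)$, and $z=0$ outside $\ol\Omega$. By (T2) with $\theta\to0$, the set $\{z\ne0\}$ has finite perimeter, and its reduced boundary in $\Omega'$ lies in $J_z$. Hence $z=0$ on $G(t)$. Also $G(t)\subset P_0$, because $\partial^*P_0\cap\Omega'\subset K(t)$. So $u_n(t)\to u(t)$ in measure on $G(t)$, and the limits do not depend on the further subsequence. This proves (i) and, with \eqref{K}, (ii).

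Theorem \ref{stab} at time $0^-$ gives $\E(u(0),K(0))\le\E(z,J_z)$ for all $z$ with boundary datum $g(0)$. Taking $z=u(0)$ shows $K(0)=J_{u(0)}$, and the initial condition follows.

\emph{Step 3: Energy balance.} Dominated convergence in \eqref{upper} gives one inequality. Since $\Delta_n\ge-o(1)$, passing to the limit in \eqref{deficit} gives, for $s<t$,
\[
\E(u(t),K(t))-\E(u(s),K(s))\ge2\langle e(u(t)),e(g(t)-g(s))\rangle-\|e(g(t)-g(s))\|^2.
\]
Summing over the partitions in \eqref{average} and averaging gives the other.

\emph{Step 4: Voids.} Fix $t$. Let $\Lambda_n$ be the union of the long edges of the cracked triangles contained in $\Omega'$. By \eqref{diam}, $\hu(\Lambda_n)\le2|\mu_n(t)|\to2\hu(K(t))$.

Fix $\eta>0$. By tightness and Vitali's covering theorem, along a subsequence we can cover $K(t)$, up to length $\eta$, by finitely many disjoint squares in which Proposition \ref{strips} applies, with $|\sum r-\hu(K(t))|\le C\eta$. By (a), \eqref{diam}, and \eqref{K}, the families $\mathbf S$ carry all of $\mu_n(t)$ except $C\eta$. So the edges of the other cracked triangles in $\Omega'$ have total length at most $C\eta$. As the short edges in $\mathbf S$ are shared, the union of the cracked triangles in $\Omega'$ has perimeter at most $2|\mu_n(t)|+o(1)$. These unions are therefore voids, with $\tilde u_n=u^k$.

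Now take any voids and one of the squares, centered at a jump point of time $\tau\le t$. Choose a direction $\xi$, as close to $e_2$ as we like, with $b\cdot\xi\ne0$. In the blow-up, $\tilde u_n$ at time $\tau$, normalized as in \eqref{jump}, has the same jump $b$, and by (V2) its strain off $V_n(\tau)$ tends to $0$ in $L^1$. So all lines parallel to $\xi$ that cross the jump, apart from a set of small measure, meet $V_n(\tau)\subset V_n(t)$. Since $|V_n(t)|\to0$, most of them cross $K_n(t)$ twice. For small squares, therefore,
\[
\int_{K_n(t)\cap Q}|\nu\cdot\xi|\,d\hu\ge(2-\eta)r.
\]
Sum this and compare with $\hu(K_n(t))\le2\hu(K(t))+o(1)$. On short edges in $\mathbf S$ we have $|\nu\cdot\xi|\le\cos(\theta_0/4)$. Hence, up to length $C\eta$, $K_n(t)$ consists of long edges, and its length is at least $2\hu(K(t))-C\eta$. We conclude that
\begin{equation}\label{Lambda}
\hu(K_n(t)\triangle\Lambda_n)\to0,\qquad\hu(K_n(t))\to2\hu(K(t)).
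\end{equation}

\emph{Step 5: $\sigma$-convergence.} Take a subsequence along which $h^-$ exists. By \eqref{Lambda} and \eqref{diam}, weak* limits of $\hu\mres K_n(t)$ are at most $2\mu(t)$. Thus
\[
\int_{\partial^*F\cap U}h^-\,d\hu\ge\hu(\partial^*F\cap U)-2\hu(K(t)\cap\ol U).
\]
By differentiation, $h^-=1$ a.e.\ on $\partial^*F\sm K(t)$.

Conversely, let $F$ be one side of a $C^1$ arc $\Gamma$ that divides a disc $U\subset\Omega'$. Cover $\Gamma\cap K(t)\cap U$, up to length $\eta$, by small disjoint squares in $U$ as in Step 4. In each, replace $F$ by $E^-$ or its complement, according to orientation. The new sets differ from $F$ by area at most $\eta$. By (b) and \eqref{Lambda}, their boundary in $U\sm K_n(t)$ has length at most $\hu(\Gamma\cap U\sm K(t))+C\eta$. Letting $\eta\to0$, the $\Gamma$-liminf inequality gives $\int_{\Gamma\cap U}h^-\,d\hu\le\hu(\Gamma\cap U\sm K(t))$. So $h^-(x,\nu_{K(t)})=0$ a.e.\ on $K(t)$.

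The $\Gamma$-limit is therefore $\hu(\partial^*F\cap U\sm K(t))$, whatever the subsequence. This proves (iii). \qed

\section{Construction of competitors}\label{s:comp}

\subsection{Proof of Proposition \ref{replace}}
Fix a small $\eta>0$ and a typical $x\in\Sigma$, and write $v_n=v_n(t)$. In Steps 1 and 2, the symbols $o(\cdot)$ refer to the blow-up at $x$.

\emph{Step 1: Rigid motions on the two sides.} Let $R^\pm=\{|y_1|<r,\ \eta r<\pm y_2<r\}$. The measures $\mu(t)$ and $\lambda$ give mass $o(r)$ to slightly larger rectangles. After magnification, $r^{-1/2}v_n\chi_{\Omega'\sm A_n(t)}$ thus has vanishing strain and jump length on $R^\pm$. By (T1) and Lemma \ref{bodies}, there are rigid motions $a^\pm$ and unions $B^\pm$ of uncracked triangles with
\[
\sup_{B^\pm}|v_n-a^\pm|=o(\sqrt r),\qquad|R^\pm\sm B^\pm|=o(r^2),
\]
such that $o(r/\eps)$ edges of $\partial B^\pm$ meet $Q_r\cap\{\pm y_2\ge2\eta r\}$.

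If $x\notin J$, we may take $a^+=a^-$. Indeed, $x$ is then a density point of one piece $P_i$, and $v$ has elastic energy and jump length $o(r)$ in $Q_{2r}$. By (T1), $v$ is within $o(\sqrt r)$ of a single rigid motion outside an area $o(r^2)$, and hence so is $v_n$. If $x\in\partial\Omega$, then $v_n=0$ on $R^+$, and we take $a^+=0$.

\emph{Step 2: Replacement.} Remesh in $S$ by Lemma \ref{remesh}. Let $a=a^+$ above the line $y_2=l_n$ and $a=a^-$ elsewhere. Choose $h\in(3\eta r,4\eta r)$ such that the lines $y_2=\pm h$ meet, within $Q_r$, only $o(r/\eps)$ triangles not in $B^\pm$. Let $\zeta(y_2)$ be $0$ for $|y_2|\le2\eta r$, $1$ for $|y_2|\ge3\eta r$, and affine in between. At the nodes in $S'=Q_r\cap\{|y_2|\le h\}$ put
\[
w=a+\zeta\,(v_n-a)\quad\text{on }B^+\cup B^-,\qquad w=a\quad\text{otherwise.}
\]
At all other nodes put $w=v_n$. Then $w=0$ on exterior triangles. We declare as cracked:
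\begin{itemize}
\item $\bC_n(s)$, the triangles of $\bC_n(t)$ not contained in $S_n$, and the far triangles;
\item the triangles meeting $S\cap\{y_2=l_n\}$, if $x\in J$;
\item the triangles meeting the lateral sides of $S'$, those meeting $\partial B^\pm\cap S'\cap\{\pm y_2\ge2\eta r\}$, and those not in $B^\pm$ that meet the top or bottom of $S'$.
\end{itemize}
The last group has at most $C\eta r/\eps$ members. Since $\mu(t)(S)=m_t(x)r+o(r)$ and $\mu(s)(\ol S)=m_s(x)r+o(r)$, the crack energy drops by at least
\begin{equation}\label{saving}
\beta\big(m_t(x)-m_s(x)-\chi_J(x)\big)r-C\eta r.
\end{equation}
On any other triangle meeting $S'$, either $w$ is rigid, or the triangle lies in $B^\pm$ and
\[
|e(w)|\le|e(v_n)|+o(\sqrt r)/(\eta r).
\]
So the elastic energy of $w+g(s)$ on these triangles is $o(r)$. For fixed $r$, the strain bound of Lemma \ref{compare} holds.

\emph{Step 3: Summation.} For small $r$, the quantity \eqref{saving} differs from $\beta\int_{\Sigma\cap Q_r}(m_t-m_s-\chi_J)\,d\hu$ by at most $C\eta r$. By Vitali's theorem, choose finitely many disjoint squares with $\sum r\le2\hu(\Sigma)$ that cover $\Sigma$ up to a set on which $\int(m_t+1)\,d\hu\le\eta$. Make the replacement in all of them. By Lemma \ref{compare}, the total saving is at most $\Delta_n(s,t)+o(1)$ as $n\to\infty$. Let $\eta\to0$. \qed

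\subsection{Proof of Theorem \ref{stab}}
We may assume that $\psi$ is regular as in (T3), and we let constants depend on $\psi$. The set $\Gamma=J_\psi\cup\partial\Omega'$ is compact and lies in finitely many Lipschitz arcs. Fix $\eta>0$ and take $\gamma\le\eta$ from Proposition \ref{strips}. Pass to a subsequence along which that proposition applies at all points of a set $\Sigma'\subset\Sigma$, at times $\tau\le s$, with $\hu(\Sigma\sm\Sigma')\le\eta$.

\emph{Step 1: Covering.} Cover $\Gamma$, up to length $\eta$, by the interiors of finitely many disjoint squares $Q=Q_r$ centered at typical points of $\Gamma$. We require total area at most $\eta$, $\sum r\le C$, and $\Gamma\cap Q\subset\{|y_2|<\eta r\}$. A square centered in $\Omega'$ is taken inside $\Omega'$. It either lies in $\Omega$, or is centered on $\partial\Omega$ with $\partial\Omega\cap Q\subset\{|y_2|<\eta r\}$. Let $\psi^\pm$ be a Lipschitz extension, with constant $C$, of the restriction of $\psi$ to $Q\cap\{\pm y_2\ge\eta r\}$. There are three kinds of squares.
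\begin{itemize}
\item[(1)] If the center lies in $\Sigma'$, take $E^\pm$ from Proposition \ref{strips}.
\item[(2)] If it lies in $J_\psi\sm\Sigma'$, remesh by Lemma \ref{remesh} with $t=s$, and put $E^\pm=Q\cap\{\pm(y_2-l_n)\ge0\}$. By the density theorem for rectifiable sets, we can ensure that these squares satisfy $\sum r\le\hu(J_\psi\sm\Sigma)+C\eta$.
\item[(3)] If it lies on $\partial\Omega'$, with $\Omega'$ below, put $E^-=Q$ and $E^+=\emptyset$.
\end{itemize}

\emph{Step 2: Jump transfer.} In each square put $w=\psi^-$ at the nodes in $E^-$, and $w=\psi^+$ at the others. Off the squares put $w=\psi$, extended by zero. Finally, reset $w=0$ at the nodes of exterior triangles.

The last operation changes at most $C\eta/\eps$ values. Indeed, in squares centered on $\partial\Omega\cap\Omega'$ we have $\psi^+=0$; for kind (1) we use Proposition \ref{strips}(c), and for kind (2) we have $E^-\subset\Omega$. At a typical point of $\partial\Omega'$, the Lipschitz set $\Omega'\sm\ol\Omega$ is either at positive distance or has the same tangent half-plane as $\Omega'$. In the second case $\psi^-=0$.

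We declare as cracked $\bC_n(s)$, the far triangles, and the triangles that meet one of the following: the uncovered part of $\Gamma$, the segments $\partial Q\cap\{|y_2|\le3\eta r\}$, the sets $E^+\cap E^-$, or a reset node. The uncovered part of $\Gamma$ is a compact subset of finitely many Lipschitz arcs, so its Minkowski content equals its length \cite[3.2.39]{Fed}. It therefore meets at most $C\eta/\eps$ triangles. By Proposition \ref{strips}(b) and Lemma \ref{remesh}, the crack energy is at most
\[
\beta|\mu(s)|+\beta\hu(J_\psi\sm\Sigma)+C\eta+o(1).
\]

\emph{Step 3: Elastic energy.} An uncracked triangle inside a square lies in $E^+\cup E^-$ and misses $E^+\cap E^-$. Being connected, it lies in exactly one of the two sets. So there $w$ interpolates $\psi^+$ or $\psi^-$, and $|\nabla w|\le C$. Every other uncracked triangle misses $\Gamma$, and on it $w$ interpolates $\psi$, so $|\nabla w-\nabla\psi|\le C\eps$. The squares have area at most $\eta$. Hence the elastic energy of $w+g(s)$ is at most $\|e(\psi)+e(g(s))\|^2+C\eta+o(1)$.

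Lemma \ref{compare} now gives the claim, up to $C\eta$, along a further subsequence of any given subsequence. Since $\eta$ is arbitrary, the proof is complete. \qed

\end{document}
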